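\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{eg}[thm]{Example}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\floor}[1]{\lfloor #1 \rfloor}
\newcommand{\ceil}[1]{\lceil #1 \rceil}
\DeclareMathOperator{\Var}{Var}

\title[Toppling with Many Extra Chips]{Toppling with Many Extra Chips, Acyclic Orientations and the One-Third Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ayyer, Hathcock and Tetali characterized the permutations that are sorted by toppling after one extra chip is added in the middle, and counted them by acyclic orientations with unique sink (AUSOs) of complete bipartite graphs. We allow any number of extra chips at any sites. We characterize the configurations that are sorted by every sequence of topplings, and count them by the AUSOs of an explicit graph. When the final configuration has no vacancy, sorting is never certain. The basic example is an odd number of chips on a single site, and we prove that these are sorted with probability tending to $1/3$. This settles a conjecture of Hopkins, McConville and Propp for both of their step-by-step random rules. Their third rule, which is uniform on complete toppling sequences, is not covered.
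\end{abstract}

\maketitle

\section{Introduction}

Labeled chip-firing on $\Z$ was introduced by Hopkins, McConville and Propp~\cite{HMP}. A move, called a \emph{toppling}, takes two chips on the same site and sends the smaller one to the left and the larger one to the right. In contrast with the ordinary sandpile model, the outcome can depend on the choices made. They proved that an even number of chips started on one site always end up sorted. For an odd number, they observed that random toppling sorts with probability at most $1/3$, and conjectured that the probability tends to $1/3$. Klivans and Liscio~\cite{KL} found a second proof in the even case, based on the rigid structure of the last moves. They applied it to several related systems, including a configuration on two adjacent sites proposed in~\cite{GHMP}.

Ayyer, Hathcock and Tetali~\cite{AHT} started instead from a permutation laid out on consecutive sites, with one extra chip in the middle. They characterized the permutations that get sorted whatever the label of the extra chip. They showed that these are equinumerous with the permutations having a certain excedance set, and with the acyclic orientations with a fixed unique sink (AUSOs) of a complete bipartite graph. Ayyer and B\'enyi~\cite{AB} allowed the extra chip to be placed at any site and obtained poly-Bernoulli numbers. Both papers rely on the fact that, with one extra chip, no site ever holds three chips, so that the outcome is deterministic.

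In this work, we remove the restriction to one extra chip. We determine exactly which configurations are sorted by every sequence of topplings, and show that they are again counted by AUSOs. This contains the characterizations of sorted configurations in \cite{AHT,AB} and the sorting theorem of \cite{HMP}. For one residue class of the sum of the positions, no labeling is sorted with certainty, and the question becomes probabilistic. An odd pile belongs to this class. Our final result is that it is sorted with probability tending to $1/3$, both for the random dynamics of \cite{AHT,AB} and when each move is chosen uniformly among all available moves.

The paper is arranged as follows. Section~\ref{sec:model} describes the model, proves its basic properties and states the main results. The characterization and the enumeration are proved in Section~\ref{sec:topp}. In Section~\ref{sec:labeled}, we reduce the problem for an odd pile to a statement about unlabeled chips, which we prove in Section~\ref{sec:random}.

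\section{Toppling with extra chips}
\label{sec:model}

A \emph{configuration} places chips labeled $1,\dots,n$ on sites of $\Z$. Its \emph{shape} is the function $c$, where $c(x)$ is the number of chips at $x$. A toppling at $x$ selects two chips $\alpha<\beta$ at $x$, and moves $\alpha$ to $x-1$ and $\beta$ to $x+1$. Every sequence of topplings terminates, and the final shape depends only on the initial shape~\cite[Section 2]{HMP}. Consecutive topplings at distance at least $2$ can be interchanged. So a sequence can be rearranged, without changing the chips present at any toppling, as long as topplings at distance at most $1$ keep their relative order. Intervals $[a,b]$ always consist of integers.

We call a configuration \emph{gapless} if its occupied sites form an interval and some site has at least two chips. Thus it is a permutation with one or more extra chips on top. We translate it so that the sum of the positions, which toppling preserves, equals
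\[
\binom{n+1}{2}+q \quad\text{with } 0\le q<n, \qquad\text{and we put } p=n-q.
\]
Define the \emph{slope} $s$ and the \emph{height} $h$ on $\Z$ by
\[
s(y)=y-\#\{\text{chips at sites}\le y\},\qquad h(1)=0,\qquad h(y+1)-h(y)=s(y).
\]
Then $c(x)=1+s(x-1)-s(x)$. A toppling at $x\neq1$ lowers $h(x)$ by one and changes no other height. If $x_1\le\dots\le x_n$ are the positions of the chips, we call $\ell_i=x_i-i$ the \emph{levels}. Their sum is $q$.

\begin{prop}
\label{prop:basic}
The following hold when we start from a gapless configuration.
\begin{enumerate}
\item At all times, $\ell_j\le\ell_i+1$ for $i<j$.
\item At all times, if $y<z$ and there are chips both at a site $\le y$ and at a site $>z$, then $s(z)\le s(y)+1$.
\item No chip leaves $[1,n+1]$. The final shape has one chip on every site of $[1,n+1]$ except $p+1$.
\end{enumerate}
\end{prop}

\begin{proof}
Initially the levels are nonincreasing. Suppose the toppled site is $x_a=\dots=x_b$, with $a$ least and $b$ greatest. The levels $\ell_a>\dots>\ell_b$ are consecutive integers, and the toppling lowers $\ell_a$ and raises $\ell_b$ by one. The new values lie between the old $\ell_b$ and $\ell_a$, so the inequalities involving an index outside $[a,b]$ persist. Within $[a,b]$, the new values are nonincreasing if $b>a+1$, and are the old ones interchanged if $b=a+1$. This proves (1).

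For (2), let $i$ be the last index with $x_i\le y$ and $j$ the first with $x_j>z$. Then $s(z)\le\ell_j\le\ell_i+1\le s(y)+1$.

The final levels are nondecreasing, differ by at most one and sum to $q$. So they are $p$ zeros followed by $q$ ones. Since the smallest interval containing the chips never shrinks, (3) follows.
\end{proof}

In particular, all topplings take place in $[2,n]$, and $h(n+1)=q$ at all times. If there is no chip at a site $\le y$ then $s(y)=y$, and if there is none at a site $>z$ then $s(z)=z-n$. Hence (2) gives, for $1\le y<z\le n$,
\begin{align}
s(z)\ge1 &\implies s(y)\ge\min(y,\,s(z)-1), \label{eq:left}\\
s(y)\le-1 &\implies s(z)\le\max(z-n,\,s(y)+1)\le0. \label{eq:right}
\end{align}

\begin{defn}
A configuration is \emph{toppleable} if every complete sequence of topplings leaves the chips in increasing order from left to right.
\end{defn}

\begin{thm}
\label{thm:struct}
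A gapless configuration with $q=0$ is never toppleable. One with $q\ge1$ is toppleable if and only if
\begin{equation}
\label{eq:band}
\text{chip $i$ lies in } [\,i-p+1,\ i+q\,]\quad\text{for every } i.
\end{equation}
\end{thm}

To state the enumeration, let $c$ be a gapless shape with $q\ge1$ and $c(q+1)\ge1$. Let $d_1\le\dots\le d_a$ be the distances from $q+1$ of the chips to its left, and $e_1\le\dots\le e_b$ those of the chips to its right. Note that $d_j\le j$ and $e_j\le j$. The graph $G_c$ has $n+1$ vertices, namely $v_0,\dots,v_a$, $w_0,\dots,w_b$ and $c(q+1)-1$ others. All pairs are adjacent, except for $v_iv_j$ with $i<d_j$ and $w_iw_j$ with $i<e_j$.

Write $U(G)$ for the number of acyclic orientations of $G$ in which a given vertex is the only sink. By Greene and Zaslavsky~\cite{GZ}, $U(G)$ is the absolute value of the linear coefficient of the chromatic polynomial of $G$.

\begin{thm}
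\label{thm:count}
Let $c$ be a gapless shape with $q\ge1$. The number of toppleable configurations of shape $c$ is
\[
\frac{U(G_c)}{\prod_x c(x)!}
\]
if $c(q+1)\ge1$, and is zero otherwise.
\end{thm}

\begin{eg}
If there is one extra chip, it lies at $q+1$ and $G_c=K_{p,q,1}$. The count is then half the number of acyclic orientations of $K_{p,q}$, as in \cite[Theorem 2.4]{AB}. If $n$ is even and all chips share a site, then $G_c=K_{n+1}$ and the count is $1$, which is \cite[Theorem 13]{HMP}. Finally, take three chips at site $3$ and two at site $4$, so that $q=2$. Condition \eqref{eq:band} says that chip $1$ is at site $3$. There are $6$ such configurations, and $U(G_c)=72$.
\end{eg}

The toppleable permutations of \cite{AHT} turn out to be insensitive to the number of extra chips, in the following sense.

\begin{cor}
\label{cor:perm}
Let $k$ be odd. Lay $\pi\in S_{2a+1}$ on consecutive sites, add $k$ chips to the middle site, and relabel the entries of $\pi$ in an order-preserving way. The set of $\pi$ for which the result is toppleable for all choices of the $k$ extra labels does not depend on $k$. The total number of toppleable configurations of this shape is $U(K_{a+1,a+1,1,\dots,1})/(k+1)!$, where there are $k$ parts of size one.
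\end{cor}

We now turn to random toppling. Fix a nondecreasing function $g$ with
\begin{equation}
\label{eq:g}
g(0)=g(1)=0,\qquad g(2)=1,\qquad g(c)\le\tbinom c2.
\end{equation}
At each step, choose a site $x$ with probability proportional to $g(c(x))$, and topple a uniformly random pair of chips there. Taking $g(c)=1$ for $c\ge2$ gives the dynamics of \cite{AHT,AB}, in which an unstable site is chosen uniformly. Taking $g(c)=\binom c2$ chooses uniformly among all available moves. These are two of the three rules considered in \cite{HMP}; see Remark~\ref{rem:third} for the remaining one.

\begin{thm}
\label{thm:third}
Start with an odd number $n$ of chips on one site. As $n\to\infty$, the probability that they end up sorted tends to $1/3$. With probability tending to $2/3$, the outcome differs from the sorted one by a single adjacent transposition.
\end{thm}

\section{Toppleable configurations and acyclic orientations}
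\label{sec:topp}

The proof that \eqref{eq:band} is sufficient extends the method of Klivans and Liscio~\cite{KL}. For an even pile, they showed that the last topplings form a rigid grid, and combined this with bounds on the positions of the chips. Heights let us locate the grid for every gapless shape.

\begin{proof}[Proof of Theorem~\ref{thm:struct}]
If $q=0$, the final shape fills $[1,n]$, so the last toppling happens at a site with three chips. The three possible pairs give three different outcomes, and the configuration is not toppleable.

Now let $q\ge1$. Replacing each site $x$ by $n+2-x$ and each label $i$ by $n+1-i$ respects toppling and interchanges $p$ and $q$. It also interchanges the two bounds in \eqref{eq:band}.

Suppose \eqref{eq:band} holds. It is preserved by toppling: if $\alpha<\beta$ are at $x$, then $x+1\le\alpha+q+1\le\beta+q$, and symmetrically for the lower bound. Put $\Theta(x)=\min(x-1,q)$ on $[1,n+1]$. The final height $\max(0,x-p-1)$ is at most $\Theta(x)$. Initially, $s(1),\dots,s(n)$ consists of positive terms followed by nonpositive ones, because $s$ is nonincreasing across the occupied interval. Since $h(1)=0$ and $h(n+1)=q$, the initial height is at least $\Theta$.

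Call a toppling at $x$ \emph{late} if $h(x)\le\Theta(x)$ just before it. At such a toppling $s(x-1)\le1$, since otherwise \eqref{eq:left} gives $h(x)\ge x$. Also $s(x)\ge0$, since otherwise \eqref{eq:right} gives $h(x)>h(n+1)=q$. As $s(x-1)>s(x)$, these slopes are $1$ and $0$. Thus $x$ has exactly two chips, and $h(x\pm1)\le\Theta(x\pm1)$. All subsequent topplings at $x-1$, $x$ and $x+1$ are therefore late.

We may consequently rearrange any complete sequence so that the late topplings come last. It then passes through the state $h=\Theta$, in which the sites $2,\dots,n$ are occupied and the only extra chip is at $q+1$. From here on, no site can hold three chips. So any two available topplings are nonadjacent and commute, and the outcome does not depend on the order.

For $i=1,\dots,p$ in turn, topple the sites $q+i,q+i-1,\dots,i+1$. Round $i$ carries the smallest chip on $[i+1,q+i]$ to the empty site $i$, where it stays. By induction and \eqref{eq:band}, this is chip $i$. Hence chips $1,\dots,p$ end in their places. By symmetry, so do the largest $q$ chips.

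Conversely, suppose \eqref{eq:band} fails. By symmetry, we may assume that some chip $i$ is at a site $x>i+q$. Topple without moving chip $i$ for as long as possible. If the process has ended, it has not sorted, because chip $i$ belongs at site $i$ or $i+1$.

Otherwise, $x$ has two chips and all other sites have at most one. The levels are then nondecreasing except for one descent $\ell_{r+1}=\ell_r-1$, where $x=r+\ell_r$. By Proposition~\ref{prop:basic}(1), they take only these two values. As their sum is $q$, the values are $0$ and $1$. So $r=x-1\ge i+q$. At most $q$ of $\ell_1\le\dots\le\ell_r$ equal $1$, whence $\ell_1=\dots=\ell_i=0$. Every further toppling changes two adjacent levels $1,0$ into $0,1$, so the $i$ leftmost chips never move again. Chip $i$ is not among them, and the outcome is not sorted.
\end{proof}

The enumeration uses the relation between rook placements and colorings due to Goldman, Joichi and White~\cite{GJW}.

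\begin{proof}[Proof of Theorem~\ref{thm:count}]
By \eqref{eq:band}, chip $1$ must be at a site $\le q+1$ and chip $n$ at a site $\ge q+1$. A gapless shape with $c(q+1)=0$ does not allow this.

Suppose $c(q+1)\ge1$, and give each site $x$ a list of $c(x)$ distinguishable slots. Condition \eqref{eq:band} says that the $j$'th slot to the right of $q+1$ avoids the $e_j$ smallest labels, and the $j$'th slot to the left avoids the $d_j$ largest. Since $a+b<n$, these two families of forbidden cells share no slot and no label. Let $r_k$ be the number of ways to place $k$ nonattacking rooks on the forbidden cells. By inclusion-exclusion, the number of valid ways to fill the slots is
\begin{equation}
\label{eq:rook}
\sum_k(-1)^kr_k\,(n-k)!.
\end{equation}

Identify the cell (right slot $j$, label $i+1$) with the non-edge $w_iw_j$, and the cell (left slot $j$, label $n-i$) with the non-edge $v_iv_j$. The relation $i<e_j$ is transitive because $e_j\le j$, and likewise for $d$. Therefore the independent sets of $G_c$ are the chains of these relations. Listing consecutive elements in each block gives a bijection from partitions of $G_c$ into $n+1-k$ independent sets to placements of $k$ rooks. The chromatic polynomial of $G_c$ is thus $\sum_kr_k\,z(z-1)\cdots(z-n+k)$, and its linear coefficient is \eqref{eq:rook} up to sign. Dividing by $\prod_xc(x)!$ forgets the slots.
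\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:perm}]
Here $n=2a+1+k$ is even, $q=n/2$, the middle site is $q+1$, and $d_j=e_j=j$. This gives the count. Condition \eqref{eq:band} asks that the chip $j$ places to the right of the middle not be among the $j$ smallest, and that the chip $j$ places to the left not be among the $j$ largest. If $\pi$ has this property, adding chips to the middle preserves it. If it does not, the failure survives when the extra labels are all chosen largest, or all chosen smallest.
\end{proof}

\section{Sorting an odd pile along a balanced schedule}
\label{sec:labeled}

From now on, $n=2m+1$ and all chips start at $m+1$, so that $q=0$. For $x\in[1,n]$, the height $h(x)$ is the number of topplings still to occur at $x$. Initially $h(x)=h(n+1-x)=\binom x2$ for $1\le x\le m+1$. The model is symmetric under $x\mapsto n+1-x$. We write $\max h$ for the maximum over $[1,n]$.

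A \emph{schedule} is the sequence of sites in a complete sequence of topplings. Given the schedule, the toppled pairs are chosen uniformly and independently. We say that an event holds \emph{with high probability} (whp) if its probability tends to $1$ as $n\to\infty$, uniformly over the schedules or starting states allowed.

\begin{defn}
A schedule is \emph{$L$-balanced} if at some step $h$ vanishes on $[1,L]$ while $\max h>L$, and at some step $h$ vanishes on $[n+1-L,n]$ while $\max h>L$.
\end{defn}

\begin{prop}
\label{prop:balanced}
Fix $\varepsilon>0$. Along any $\floor{\varepsilon n}$-balanced schedule, the following holds whp. Just before the last toppling, at $y$ say, the chips at $y$ are $y-1,y,y+1$, and every other chip $i$ is at site $i$.
\end{prop}

We need two lemmas. The first collects properties of the height. For $j\ge0$, put
\[
\varphi_j(x)=\sum_{y=1}^{x-1}\min(y,j).
\]
In the rest of the paper, ``all slopes'' means $s(1),\dots,s(n-1)$. Recall that $s(y)\le y$.

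\begin{lem}
\label{lem:shape}
The following hold at all times.
\begin{enumerate}
\item No positive slope follows a negative one, so $h$ is unimodal on $[1,n]$.
\item If $s(y)>j\ge0$ with $1\le y<n$, then $h\ge\varphi_j$ on $[1,y]$ and $h(y+1)>\varphi_j(y+1)$. Hence $h\le\varphi_j$ on $[1,n]$ if and only if all slopes are at most $j$. Moreover, all slopes satisfy $|s(y)|\le1+\sqrt{2\max h}$.
\item Fix $0<\delta<1/2$ and let $n$ be large. For $\delta n\le x\le n+1-\delta n$, put $\sigma=3(h(x)+n)/(\delta^2n)$. Then $s(y)\le\sigma$ for $x-1\le y<n$, and $s(y)\ge-\sigma$ for $1\le y\le x$. In particular, $c(x)\le3\sigma$ and $\max h\le4\delta^{-2}(h(x)+n)$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (1) is \eqref{eq:right}, and the first assertion of (2) follows from \eqref{eq:left}. Taking $j=s(y)-1$ gives $h(y+1)\ge\varphi_j(j+1)\ge j^2/2$. For (3), we have $\min(y,j)\ge yj/n$ for $y,j\le n$, so $\varphi_j(x)\ge j\binom x2/n\ge j\delta^2n/3$. Now apply (2) with $j=s(y)-1$. Negative slopes are handled by symmetry.
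\end{proof}

The second lemma says that the chips become approximately sorted, whatever the schedule. It uses an exponential weight of the kind employed for biased exclusion processes in \cite{GPR,LP}. We also use \cite[Lemma 12]{HMP}, which in our coordinates says that chip $k$ never visits a site smaller than $k/2$.

\begin{lem}
\label{lem:approx}
Fix $0<\delta<1/2$ and let $M=\ceil{\delta n}$. Take any schedule, and any step of it at which $\max h\le n$. Then whp every chip $i$ is within distance $2M$ of site $i$ at that step.
\end{lem}

\begin{proof}
Fix $t$ with $2M\le t<n$, and call the chips with labels greater than $t$ \emph{large}. Let $y_1\le\dots\le y_{n-t}$ be their positions, which are always at least $M$. Put $\kappa=\delta^2/180$ and
\[
d_i=t+i-M-y_i,\qquad \Psi=\sum_{i:\,d_i\ge0}4^{\,i+d_i}\,\bigl(h(y_i)+n\bigr)^{-\kappa n}.
\]
We claim that $\Psi$ is a supermartingale for large $n$.

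Consider a toppling at a site $x$ with $c$ chips. If none is large, $\Psi$ does not change. Otherwise let $x=y_i=\dots=y_j$, with $i$ least and $j$ greatest. If one large chip is selected, $y_j$ increases by one. If two are selected, then in addition $y_i$ decreases by one. In that case $i<j$, so the new $d_i$ is at most the old $d_j$. Hence $\Psi$ does not change if $d_j<0$.

Suppose $d_j\ge0$. Then $M\le x\le n-M$, and Lemma~\ref{lem:shape}(3) applies. With $V=h(x)+n$ and $\sigma=3V/(\delta^2n)$, we have $c\le3\sigma$ and $h(x\pm1)+n\ge V-\sigma$. So the factor $V^{-\kappa n}$ is multiplied by at most
\[
e^{2\kappa n/V}\le e^{0.1/c}\le1+0.11/c
\]
in a term that stays at $x$, and by at most $e^{2\kappa n\sigma/V}=e^{1/30}\le1.04$ in a term that moves.

Let $T$ be the $j$'th term of $\Psi$ before the toppling. The terms at $x$ sum to at most $16T/15$, so those that stay increase by at most $0.12\,T/c$ in total. With probability at least $2/c$, a large chip is selected. Then $T$ disappears, and each of the at most two moving terms becomes at most $1.04\,T/4$. The expected change in $\Psi$ is therefore at most $0.12\,T/c-(2/c)(0.48\,T)<0$. This proves the claim.

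Initially $\Psi\le n16^n(n^2/8)^{-\kappa n}$. If $\max h\le n$ and $d_1\ge0$, then $\Psi\ge(2n)^{-\kappa n}$. By Markov's inequality, this happens at the given step with probability at most $n16^n(16/n)^{\kappa n}$. Summing over $t$, we find that whp every chip $k>2M$ is to the right of $k-M$. Chips $k\le2M$ are trivially to the right of $k-2M$. The opposite bound follows by symmetry.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:balanced}]
We may assume $\varepsilon$ is small. Put
\[
L=\floor{\varepsilon n},\quad H=\floor{(L-1)/2},\quad D=\floor{H/10},\quad \Theta_k(x)=\min(x-1,n-x,k).
\]
We first rearrange the end of the schedule into passes, and then follow the labels through these passes.

Call a toppling at $x$ \emph{late} if $h(x)\le\Theta_{2H}(x)$ just before it. By Lemma~\ref{lem:shape}(2) and symmetry, $s(x-1)\le1$ and $s(x)\ge-1$ at such a toppling. So $(s(x-1),s(x))$ is $(1,0)$, $(0,-1)$ or $(1,-1)$.

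If $s(x)=-1$, then $x>L$. Indeed, unimodality gives $h\le L$ on $[x,n]$ from this step on. If $x\le L$, then $h$ does not yet vanish on $[1,L]$, and once it does we have $\max h\le L$. This contradicts balance. Symmetrically, $s(x-1)=1$ implies $x<n+1-L$. In each of the three cases it follows that
\[
h(x\pm1)\le\min\bigl(h(x),\Theta_{2H}(x\pm1)\bigr).
\]
So every subsequent toppling at $x-1$, $x$ or $x+1$ is late, and starts from a height at most $h(x)$.

We may therefore move the late topplings to the end and order them by decreasing height, without changing the law of the outcome. The rearranged schedule visits $\Theta_{2H},\Theta_{2H-1},\dots,\Theta_0$. Call the part from $\Theta_k$ to $\Theta_{k-1}$ \emph{pass} $k$. In it, each site of $[k+1,n-k]$ topples once. At the start only the two ends of this interval are unstable. The topplings advance from both ends and finish at a site $y=y_k$, which has three chips. By the previous paragraph, $2H+2\le y\le n-2H-1$.

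Read the chips from left to right as a word. Let $\tau_r$ be the operation that puts the letters in positions $r,r+1$ in increasing order. Pass $k$ first applies
\[
\tau_k,\tau_{k+1},\dots,\tau_{y-2};\qquad \tau_{n-k},\tau_{n-k-1},\dots,\tau_{y+1};\qquad \tau_{y-1},\tau_y,\tau_{y-1}.
\]
We call this its \emph{sorting part}. Then, with probability $1/3$ each, it does nothing, swaps positions $y-1,y$, or swaps positions $y,y+1$. Let $\xi_k$ be $1$ if there is a swap and $0$ otherwise. These variables are independent.

The position of a chip in the word differs from its site by at most one. By Lemma~\ref{lem:approx} with $\delta=\varepsilon/100$, whp every letter is within $D$ of its correct position, both at $\Theta_{2H}$ and at $\Theta_H$. Also, whp at least $2D$ of $\xi_2,\dots,\xi_H$ vanish, since $2D\le H/5$. Assume these events. Fix $t$, and replace the letters $\le t$ by $0$ and the others by $1$. It suffices to show that this word is sorted after the sorting part of pass $1$.

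Suppose $t\le2H-D$. At $\Theta_{2H}$, all zeros lie in the first $2H$ positions. The swaps never touch these positions, and pass $k$ acts on them as $\tau_k,\dots,\tau_{2H-1}$. Taken for $k=2H,\dots,1$, these operations are an insertion sort. The case $t\ge n-2H+D$ is symmetric.

For the remaining $t$, start at $\Theta_H$. Let $\lambda$ be the set of pairs $(i,j)$ such that the $i$'th one from the left precedes the $j$'th zero from the right. This is a Young diagram, and it is empty exactly when the word is sorted. Let $\mu$ be the maximum of $i+j-1$ over $\lambda$, with $\mu=0$ if $\lambda$ is empty. At $\Theta_H$ there are at most $D$ rows and $D$ columns, so $\mu\le2D$.

A swap adds at most one box, so it raises $\mu$ by at most one. The operations $\tau_r$ never add boxes. A box with $i+j-1=\mu$ is a corner of $\lambda$, and corresponds to letters $10$ in positions $r,r+1$, where $r=t+i-j$. It is removed at the latest when $\tau_r$ is applied. If $\mu\le2D$, then $H\le r\le n-H$, so $\tau_r$ occurs in every pass $k\le H$. The sorting part of such a pass thus lowers a positive $\mu$ by at least one, and by induction $\mu\le2D$ throughout. If $\mu_k$ denotes the value after the sorting part of pass $k$, then
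\[
\mu_{k-1}\le\max(\mu_k+\xi_k-1,\,0).
\]
Since at least $2D$ of $\xi_2,\dots,\xi_H$ vanish, $\mu_1=0$.
\end{proof}

\section{Random schedules are balanced}
\label{sec:random}

Labels play no role in this section. We prove the following for the dynamics defined by \eqref{eq:g}.

\begin{prop}
\label{prop:random}
For every $\eta>0$ there is $\varepsilon>0$ such that, for all large odd $n$, the schedule is $\floor{\varepsilon n}$-balanced with probability at least $1-\eta$.
\end{prop}

We first show that the height still has a pronounced peak in the middle when it has fallen to order $n$. We then show that the two ends finish before this peak is used up.

\subsection{Coupling and variance}

Run the process in continuous time, with $x$ toppling at rate $g(c(x))$. This does not change the law of the schedule. Attach to each site an independent Poisson process of points $(t,z)\in(0,\infty)^2$, and lower $h(x)$ at time $t$ if $z\le g(c(x))$. The same points drive the evolution of any $h':\Z\to\Z$ for which
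\[
c'(x)=1+2h'(x)-h'(x-1)-h'(x+1)
\]
is nonnegative, and exceeds $1$ at only finitely many sites. Adding an affine function with integer coefficients to $h'$ does not change $c'$. Part (2) of the next lemma is modeled on Liggett's argument for the exclusion process~\cite{Lig}.

\begin{lem}
\label{lem:couple}
Let $h$ and $h'$ evolve with the same Poisson points.
\begin{enumerate}
\item The inequality $h\le h'$ is preserved on $\Z$. It is also preserved on any interval at whose endpoints it holds at all times.
\item If the increments of $h-h'$ initially contain no subsequence with strict signs $-,+,-$, then they never do.
\end{enumerate}
\end{lem}

\begin{proof}
If $h(x)=h'(x)$ and $h\le h'$ at $x\pm1$, then $c(x)\ge c'(x)$. So $h$ topples at $x$ whenever $h'$ does, which proves (1).

For (2), the difference changes only when one process topples alone, and this must be the one with more chips at that site. One unit then passes from the larger of two adjacent increments of $h-h'$ to the smaller. The new values lie between the old ones, and they have opposite strict signs only if the old ones had those signs in the same order. Hence no new sign pattern appears.
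\end{proof}

\begin{lem}
\label{lem:var}
For $x\in[1,n]$, we have $\Var h_t(x)\le t\,\E\,g(c_t(x))$.
\end{lem}

\begin{proof}
Let $F_r(h)$ be the expected height at $x$ after time $r$, starting from $h$. Let $h^y$ be the result of toppling $y$. Since $h-1\le h^y\le h$, Lemma~\ref{lem:couple}(1) gives $0\le F_r(h)-F_r(h^y)\le1$. The chain is finite, and the martingale $F_{t-r}(h_r)$ yields
\[
\Var h_t(x)=\int_0^t\E\sum_yg(c_r(y))\bigl(F_{t-r}(h_r)-F_{t-r}(h_r^y)\bigr)^2\,dr.
\]
Removing the square can only increase the integrand. By the Kolmogorov equations, it then equals $-\frac{d}{dt}\E h_t(x)=\E\,g(c_t(x))$ for every $r$.
\end{proof}

\subsection{How fast heights fall}

\begin{lem}
\label{lem:speed}
The following hold from any reachable state.
\begin{enumerate}
\item Let $I\subseteq[2,n-1]$ be an interval and $\sigma$ a positive integer. If $|s(x-1)|,|s(x)|\le\sigma$ for all $x\in I$, then $\sum_{x\in I}g(c(x))\le|I|/2+9\sigma^2$.
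\item Fix $B,\delta>0$. If $\max h\le Bn$, $\delta n\le x\le n+1-\delta n$ and $T\le Bn$, then whp $h(x)$ falls by at most $T/2+o(n)$ in time $T$.
\end{enumerate}
\end{lem}

\begin{proof}
There are at most $|I|+2\sigma$ chips in $I$, so at most $|I|/2+\sigma$ of its sites are unstable. At an unstable site $x$, exactly $c(x)-2$ integers lie strictly between $s(x)$ and $s(x-1)$. By Proposition~\ref{prop:basic}(2), no integer does so for two different sites. Thus $\sum(c(x)-2)\le2\sigma$, summing over the unstable sites of $I$. Since $g(c)\le1+2(c-2)^2$ for $c\ge2$, part (1) follows.

For (2), let $I$ be an interval of $\floor{\sqrt n}$ sites containing $x$. By Lemma~\ref{lem:shape}(3), the slopes adjacent to $I$ stay bounded by a constant. By (1), the number of topplings in $I$ is dominated by a Poisson variable of mean $T(|I|/2+O(1))$. So whp the average height on $I$ falls by at most $T/2+o(n)$. Finally, $h(x)$ is always within $O(\sqrt n)$ of this average.
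\end{proof}

For a bound in the other direction, define
\[
N_j=\max_{1\le x\le n}\bigl(h(x)-\varphi_j(x)\bigr).
\]
This is nonnegative, and nonincreasing both in time and in $j$. We have $N_0=\max h$, and $N_j=0$ exactly when all slopes are at most $j$.

\begin{lem}
\label{lem:barrier}
Let $1\le j\le m$. Let $a,b,d$ be nonnegative integers with $N_j\le a$, $N_{j-1}\le b$ and $d\le n$ in the current state. After a further time $T$, we have $N_j=0$ and $h\le\varphi_{j-1}$ on $[1,d]$, except with probability at most
\[
\binom{a+b+d}{b}\Bigl(\frac32\Bigr)^{a+b+d}e^{-T/3}.
\]
In particular:
\begin{enumerate}
\item if $T=4(a+b+d)$, this probability is at most $(4/5)^{a+b+d}$;
\item there is an absolute constant $0<\theta<1$ such that, if $a,d\le\theta b$ and $T=3b/2$, this probability tends to $0$ as $b\to\infty$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $\psi(x)=\binom j2+(j-1)(x-j)$. For $x\ge j$, we have $\varphi_{j-1}(x)=\psi(x)$ and $\varphi_j(x)=\psi(x)+x-j$. Place $b$ particles at $j-a,\dots,j-a+b-1$, and set
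\[
h'(x)=\psi(x)+\#\{\text{particles at positions}<x\}.
\]
Under our dynamics $h'$ keeps this form, with each particle jumping one step right at rate $1$ when that position is vacant. Initially $h'=\min(\varphi_j+a,\varphi_{j-1}+b)\ge h$ on $[j,n]$. At all times $h(j)\le\binom j2\le h'(j)$ and $h(n)=0\le h'(n)$. So $h\le h'$ on $[j,n]$ at all times.

Once every particle has made $a+d$ jumps, all lie at positions $\ge j+d$. Then $h'\le\varphi_j$ on $[j,n]$ and $h'=\varphi_{j-1}$ on $[j,j+d]$. On $[1,j]$ we always have $h(x)\le\binom x2=\varphi_{j-1}(x)$. The conclusion therefore holds from that time on.

By the standard last-passage representation of the exclusion process (see \cite{Joh}), this time has the law of the largest weight of an up-right path across a $b\times(a+d)$ array of independent exponential variables of mean one. There are at most $\binom{a+b+d}{b}$ paths, each with at most $a+b+d$ entries. Each entry $X$ has $\E e^{X/3}=3/2$, so Markov's inequality gives the bound. The two special cases follow from $3e^{-4/3}<4/5$ and $\frac32e^{-1/2}<1$.
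\end{proof}

\subsection{The peak stays in the middle}

\begin{lem}
\label{lem:peak}
There is an absolute constant $C_0$ with the following property. Let $\gamma>0$ be sufficiently small, let $R=\gamma^{-3}$, and let $n$ be large. Then there are a deterministic time $t$ and an integer $k\in[\gamma n,2\gamma n]$ such that, with probability at least $1-C_0\sqrt\gamma$, at time $t$
\[
h(m+1)\ge Rn/C_0,\qquad \max h\le C_0Rn,\qquad h(k+1),\,h(n-k)\le\sqrt\gamma\,Rn.
\]
\end{lem}

\begin{proof}
Here $C$ denotes absolute constants that may change from line to line. Let $A$ be the average of $h$ over $[1,n]$. Applying Lemma~\ref{lem:shape}(3) with $\delta=1/4$ to the sites in the middle half, we get
\begin{equation}
\label{eq:avg}
\max h\le C(A+n),\qquad A\le C(h(m+1)+n).
\end{equation}
Use Lemma~\ref{lem:barrier}(1) with $j=1$, $a=b=\floor{n^2/8}$ and $d=n$. It shows that the process has ended by time $2n^2$, except with exponentially small probability. As $\E A$ is continuous in time and initially of order $n^2$, we can choose $t\le2n^2$ with $\E A=Rn$.

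Let $f(x)$ and $v(x)$ be the mean and standard deviation of $h_t(x)$. Both are symmetric under $x\mapsto n+1-x$ and vanish at $1$. By Lemmas~\ref{lem:speed}(1) and~\ref{lem:shape}(2), the total toppling rate is at most $C(n+\max h)$. So Lemma~\ref{lem:var} and \eqref{eq:avg} give
\begin{equation}
\label{eq:var}
\sum_{x=1}^nv(x)^2\le CRn^3,\qquad\text{and hence}\qquad \frac1n\sum_{x=1}^nv(x)\le C\sqrt R\,n.
\end{equation}
The standard deviation of $A$ is thus at most $C\sqrt R\,n$, and $Rn/2\le A\le2Rn$ with probability at least $1-C/R$. With \eqref{eq:avg}, this gives the first two assertions.

By \eqref{eq:var}, we can choose $k\in[\gamma n,2\gamma n]$ with $v(k+1)\le C\sqrt{R/\gamma}\,n=C\gamma Rn$. By Markov's inequality and symmetry, it remains to show that $f(k+1)\le C\gamma Rn$.

Put $\Delta(z)=f(z)-f(z-k)$. Fix $x$ with $k+1<x\le m/2$, and let $x^*=n+1+k-x$. Then
\[
\Delta(x^*)=-\Delta(x),\qquad \Delta(k+1)=-\Delta(n)=f(k+1),\qquad x^*-x\ge m.
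\]
Put $\omega(x)=v(k+1)+v(x)+v(x-k)$, and let $\ell$ be the least integer greater than $(2|\Delta(x)|+6\omega(x))/m$.

Couple $h$ with the process $h'$ started from $h'_0(z)=h_0(z-k)-\ell z$, and put $W=h_t-h'_t$. The initial increment of $h-h'$ at $y$ is $k+\ell-n$ for $y\in[m+1,m+k]$, and is $k+\ell>0$ elsewhere. By Lemma~\ref{lem:couple}(2), it is impossible that
\begin{equation}
\label{eq:zigzag}
W(k+1)>W(x),\qquad W(x)<W(x^*),\qquad W(x^*)>W(n).
\end{equation}
Now $h'_t(z)$ has the law of $h_t(z-k)-\ell z$. So $\E W(z)=\Delta(z)+\ell z$, and at each of these four points $W$ has standard deviation at most $\omega(x)$. By Chebyshev's inequality, with positive probability all four values are within $3\omega(x)$ of their means. We have
\begin{gather*}
\E W(x^*)-\E W(x)=\ell(x^*-x)-2\Delta(x)>6\omega(x),\\
\E W(k+1)-\E W(x)=\E W(x^*)-\E W(n)=f(k+1)-\Delta(x)-\ell(x-k-1).
\end{gather*}
Since \eqref{eq:zigzag} cannot occur, the last quantity is at most $6\omega(x)$. Therefore
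\[
f(k+1)\le2|\Delta(x)|+9\omega(x)+m/2.
\]
We average this over the at least $n/5$ admissible values of $x$. By unimodality,
\[
\sum_x|\Delta(x)|\le k\,\E\sum_{y=1}^{n-1}|s(y)|=2k\,\E\max h\le C\gamma Rn^2.
\]
The average of $\omega(x)$ is at most $C\gamma Rn$, by \eqref{eq:var} and the choice of $k$. Hence $f(k+1)\le C\gamma Rn$.
\end{proof}

\subsection{The ends finish first}

Let $\theta$ be the constant of Lemma~\ref{lem:barrier}(2).

\begin{lem}
\label{lem:race}
For integers $1\le j\le J$ and $0<\beta\le1$, there is $\varepsilon>0$ with the following property. Suppose all slopes of a reachable state lie in $[-J,J]$, and that $N_{j-1}\ge\beta n$ and $N_j\le\theta N_{j-1}$. Then whp there is a later time at which $h$ vanishes on $[1,\floor{\varepsilon n}]$ while $\max h>\varepsilon n$.
\end{lem}

\begin{proof}
We use induction on $j$. The slopes remain in $[-J,J]$, by the monotonicity of $N_J$ and symmetry. Let $b=N_{j-1}\le Jn$, and let $x$ be a site attaining this maximum. Since $h(x)\ge\beta n$, the site $x$ is at distance at least $\beta n/J$ from both $1$ and $n$.

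Put $d=\floor{\theta\beta n}$ and wait for time $3b/2$. Apply Lemma~\ref{lem:barrier}(2) with $a=N_j$, and Lemma~\ref{lem:speed}(2) at $x$. Whp we now have
\[
h\le\varphi_{j-1}\text{ on }[1,d],\qquad N_{j-1}\ge b-3b/4-o(n)\ge b/5.
\]
For $j=1$, this is the desired conclusion.

For $j\ge2$, wait for the toppling that makes $N_{j-1}$ vanish. Just before it, let $z$ be the least site in $[1,n]$ with $h(z)>\varphi_{j-1}(z)$. Then $z>d$ and $s(z-1)>j-1$, so Lemma~\ref{lem:shape}(2) gives $h(d)\ge\varphi_{j-1}(d)$. Just after the toppling, $N_{j-1}=0$ and
\[
N_{j-2}\ge\varphi_{j-1}(d)-1-\varphi_{j-2}(d)=d-j\ge\theta\beta n/2.
\]
The induction hypothesis applies, by the strong Markov property.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:random}]
Choose $\gamma$ so small that $C_0\sqrt\gamma<\eta/2$ and $R/C_0>5\sqrt\gamma R+1$. Start from a state satisfying the conclusion of Lemma~\ref{lem:peak}. Since $h(m+1)>h(k+1)$, unimodality gives $h\le\sqrt\gamma Rn$ on $[1,k+1]$. By Lemma~\ref{lem:shape}(3) at $k+1$, there is an integer $K$, depending only on $\gamma$, with $s(y)\le K$ for $k\le y<n$. So $h-\varphi_K$ is nonincreasing on $[k+1,n]$ for large $n$, and $N_K\le\sqrt\gamma Rn$.

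Put $J=K+1$. Apply Lemma~\ref{lem:barrier}(1) and its mirror image, with $j=J$, $d=0$ and $a=b=\ceil{\sqrt\gamma Rn}$. After a further time $8b$, whp all slopes lie in $[-J,J]$. By Lemma~\ref{lem:speed}(2), whp we still have
\[
h(m+1)\ge Rn/C_0-4b-o(n)\ge n.
\]

Now $N_0\ge n$ and $N_J=0$. Let $j\in[1,J]$ be least with $N_j\le\theta N_{j-1}$. Then $N_{j-1}\ge\theta^Jn$. Lemma~\ref{lem:race} gives the first condition in the definition of balance whp, with an $\varepsilon$ depending only on $\gamma$. Its mirror image gives the second.
\end{proof}

We can now prove the last of our main results.

\begin{proof}[Proof of Theorem~\ref{thm:third}]
Fix $\eta>0$ and condition on the schedule. By Propositions~\ref{prop:random} and~\ref{prop:balanced}, with probability at least $1-\eta-o(1)$ the last toppling finds chips $y-1,y,y+1$ at a site $y$ and every other chip in its place. One of the three equally likely pairs then sorts the chips, and each of the other two leaves a single adjacent transposition. Since $\eta$ is arbitrary, the theorem follows.
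\end{proof}

\begin{rem}
\label{rem:third}
The third rule in \cite{HMP} chooses uniformly among all complete sequences of labeled topplings. We have not proved the conjecture for this rule. Given the schedule, the pairs are still uniform and independent, so Proposition~\ref{prop:balanced} applies unchanged. What remains is to prove Proposition~\ref{prop:random} when each schedule has weight $\prod\binom c2$, where the product is over its topplings and $c$ is the number of chips on the toppled site. The coupling of Lemma~\ref{lem:couple} does not apply to that measure.
\end{rem}

\end{document}
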